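\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\dual}{\mathcal{D}}
\newcommand{\tri}{\mathcal{T}}

\begin{document}

\title[Courcelle's theorem for triangulations, directly]{A direct proof of
    Courcelle's theorem for triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    A theorem of Burton and Downey states that decision, optimisation and
    evaluation problems written in monadic second-order logic take linear
    time on triangulations of fixed dimension, provided the dual graph has
    bounded treewidth. Its original proof passes through two graph encodings
    to three metatheorems on graphs, which in turn need Bodlaender's
    algorithm. We give a short proof of the full theorem that uses none of
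    these, and that quotes no other result. A greedy contraction arranges the
    simplices in a tree, an induction on the formula places a small table at
    each node of this tree, and one recurrence then solves all three kinds of
    problem.
\end{abstract}

\maketitle

\section{Introduction}

Many hard problems in computational topology become tractable when the input
triangulation is sufficiently tree-like, as measured by the treewidth of its
dual graph. Early examples include detecting taut angle structures
\cite{taut} and optimising discrete Morse matchings \cite{morse}.

Burton and Downey \cite[Theorem~4.8]{bd} explained such results through a
single metatheorem. Once the dimension and the treewidth are bounded, every
decision, extremum or evaluation problem defined in monadic second-order
(MSO) logic has a linear-time algorithm.

Their proof encodes a triangulation as an edge-coloured Hasse diagram, and
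then encodes this as a simple graph. Each encoding needs a size bound, a
treewidth bound and a translation of formulae. The algorithms are then
supplied by three theorems on graphs: those of Courcelle \cite{courcelle}
for decision, Arnborg, Lagergren and Seese \cite{als} for optimisation, and
Courcelle, Makowsky and Rotics \cite{cmr} for evaluation. These need a tree
decomposition, which comes from Bodlaender's intricate algorithm
\cite{bodlaender}. One can shorten the encodings by treating a triangulation
as a relational structure, but this leaves all of the quoted machinery in
place. The recent, faster form of Courcelle's theorem in \cite{kls} likewise
builds on an existing treewidth algorithm and on composition theorems for
logical types.

In this paper we prove the full theorem of Burton and Downey
(Theorem~\ref{t-main}) from the definitions. The triangulation is never
re-encoded, no form of Courcelle's theorem is assumed, and no tree
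decomposition is computed. The argument has two parts. Both draw on known
ideas, which we credit here and prove where they are used.

In Section~\ref{s-carvings} we arrange the simplices in a binary tree so that
few gluings leave any subtree. Such trees are the \emph{carvings} of Seymour
and Thomas \cite{st}. Their link with treewidth is due to Bienstock
\cite{bienstock}, they appear in 3-manifold topology in \cite{hsw,mp}, and
Thilikos, Serna and Bodlaender \cite{tsb} compute optimal carvings of bounded
width in linear time by much heavier means. We need only some bound on the
width, and we show that greedy contraction of small \emph{well-linked} sets
achieves this. We take these sets, and the idea of splitting a set into
boundedly many of them, from Korhonen \cite{korhonen}. Shrinking a graph by
local steps is in the spirit of the reduction algorithms of \cite{acps,bh}.

In Section~\ref{s-tri} we work through the formula on this one tree. The
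product and power set steps are those of Thatcher and Wright \cite{tw} and
Doner \cite{doner}; see \cite{bpt} for such an induction on graphs. We let
the tables vary from one tree node to the next, as Capelli and Mengel
\cite{cm} do for quantified Boolean formulae; related decision diagrams are
studied in \cite{tdd,km}. A state may then refer to actual faces of the
triangulation, which is why no encoding is needed. The closing recurrence
follows \cite{als,mosbah,cmr}.

The only geometric fact that we use is that faces become identified solely
through facet gluings. The same observation underlies
\cite[Lemma~4.6]{bd}.

\section{Preliminaries}

Running times use the uniform cost measure, so an arithmetic operation (also
in a given ring) takes constant time. \emph{Bounded} means bounded in terms of
the fixed data: the dimension or maximum degree, the treewidth bound and the
formula. The same applies to the constants in $O(\cdot)$.

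\subsection{Treewidth}

Graphs are finite and may have parallel arcs. As in \cite{bd}, graphs have
\emph{nodes} and \emph{arcs}. Loops play no role below, and we discard them.

A \emph{tree decomposition} of a graph $G$ is a tree with a \emph{bag}
$B_\tau$ of nodes of $G$ at each tree node $\tau$. The two ends of each arc
must share a bag, and the bags holding any given node must form a non-empty
subtree. The \emph{treewidth} of $G$ is the least $k$ for which this is
possible with all $|B_\tau| \leq k+1$.

\subsection{Triangulations}

A \emph{$d$-dimensional triangulation} $\tri$ is built from $n = |\tri| \geq 1$
abstract $d$-simplices, each with vertices labelled $0,\ldots,d$, by affinely
gluing some disjoint pairs of facets. The gluings generate an equivalence
relation on the $i$-faces of the individual simplices, and its classes are the
\emph{$i$-faces of $\tri$}. Each has its own vertex labels $0,\ldots,i$. The
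$d$-faces are the simplices themselves. A simplex or facet \emph{contains} a
face of $\tri$ if it contains a member of that class. A linear-time search
along the gluings tells us which faces each simplex contains, and with which
labels.

The \emph{dual graph} $\dual(\tri)$ has a node for each simplex and an arc for
each gluing, so its degrees are at most $d+1$. By the definition of a face:
\begin{equation} \label{e-link}
    \parbox{0.85\linewidth}{any two simplices that contain a face $f$ are
    joined in $\dual(\tri)$ by a path of gluings whose facets all
    contain~$f$.}
\end{equation}

\subsection{Monadic second-order logic}

The logic of \cite{bd} has variables for $i$-faces and for sets of $i$-faces
($0 \leq i \leq d$), Boolean connectives, quantifiers over all variables, and
the relations $=$, $\in$ and $\leq_\pi$. Here $\pi = \pi_0\ldots\pi_i$ is a
sequence of distinct labels from $\{0,\ldots,d\}$ with $i<d$. The relation
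$f \leq_\pi s$ holds when $s$ is a simplex containing the $i$-face $f$, with
vertices $0,\ldots,i$ of $f$ at vertices $\pi_0,\ldots,\pi_i$ of $s$.

Fix a formula $\phi$ whose free variables are set variables $A_1,\ldots,A_t$.
A \emph{solution} is a choice of these sets for which
$\tri \models \phi(A_1,\ldots,A_t)$. There are three kinds of problem.
\begin{itemize}
    \item A \emph{decision problem} has $t=0$, and asks whether
    $\tri \models \phi$.
    \item A \emph{restricted extremum problem} asks for the least value of
    $g(|A_1|,\ldots,|A_t|)$ over all solutions, for a fixed rational linear
    function $g$.
    \item An \emph{evaluation problem} takes as further input weights
    $w_1(f),\ldots,w_t(f)$ in a ring $R$ for each face $f$. It asks for the
    sum over all solutions of
    \[ \sum_{i=1}^t \sum_{f \in A_i} w_i(f) \quad\text{(additive)}
       \qquad\text{or}\qquad
       \prod_{i=1}^t \prod_{f \in A_i} w_i(f) \quad\text{(multiplicative)}. \]
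    The products are unordered, so in the second case $R$ is commutative.
\end{itemize}

\section{Carvings} \label{s-carvings}

Here we show that a graph of bounded degree and bounded treewidth has a
carving of bounded width, and that one can be found in linear time
(Theorem~\ref{t-carving}).

\subsection{Carvings and treewidth}

\begin{defn}
    For a set $X$ of nodes of a graph $G$, let $\delta(X)$ count the arcs
    \emph{leaving} $X$, that is, with exactly one end in $X$. A
    \emph{carving} of $G$ is a rooted binary tree whose leaves are the nodes
    of $G$. We identify each tree node with the set $U$ of leaves in its
    subtree, and call $U$ a \emph{piece}. The \emph{width} of the carving is
    the maximum of $\delta(U)$ over all pieces.
\end{defn}

If $G$ has $n$ nodes then there are $2n-1$ pieces. We write
$U = U_1 \sqcup U_2$ for a piece with children $U_1$ and $U_2$.

\begin{lemma} \label{l-exists}
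    A graph with treewidth at most $k$ and degrees at most $D$ has a carving
    of width at most $c = (k+1)D$.
\end{lemma}

\begin{proof}
    Root a tree decomposition with bags of size at most $k+1$. For each node
    $v$ of the graph, hang a new leaf with label $v$ and bag $\{v\}$ from some
    bag holding $v$. By duplicating bags, arrange that each tree node has at
    most two children.

    Let $U_\tau$ be the set of labels in the subtree at $\tau$, and consider
    an arc from $v \in U_\tau$ to $w \notin U_\tau$. Some bag holds both $v$
    and $w$. If this bag lies in the subtree then $w$ occurs both inside and
    outside the subtree, and otherwise $v$ does. Either way the arc has an end
    in $B_\tau$, and so $\delta(U_\tau) \leq c$. Now delete each $\tau$ with
    $U_\tau = \emptyset$, and suppress the tree nodes with only one child.
\end{proof}

Given a tree decomposition, this proof is a linear-time construction. A reader
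who is happy to quote Bodlaender's theorem \cite{bodlaender}, that for fixed
$k$ such a decomposition can be found in linear time, therefore already has
Theorem~\ref{t-carving} and may skip to Section~\ref{s-tri}. The following
argument avoids that theorem.

\subsection{Finding a carving greedily}

A set $S$ of nodes is \emph{well-linked} if it has no partition into two parts
$S_1,S_2$ with both $\delta(S_1) < \delta(S)$ and $\delta(S_2) < \delta(S)$.

\begin{lemma} \label{l-linked}
    Let $S$, $X$ and $Y$ be sets of nodes in a connected graph, where $S$ is
    well-linked. Then:
    \begin{itemize}
        \item[(a)] $S$ induces a connected subgraph;
        \item[(b)] $\delta(X \cup S) \leq \delta(X)$ or
        $\delta(X \setminus S) \leq \delta(X)$;
        \item[(c)] $Y$ has a partition into at most $2^{\delta(Y)}$
        well-linked sets, each with at most $\delta(Y)$ arcs leaving it.
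    \end{itemize}
\end{lemma}

\begin{proof}
    (a) Otherwise $S$ divides into non-empty parts $S_1,S_2$ with no arcs
    between them. Then $\delta(S) = \delta(S_1)+\delta(S_2)$. Both terms are
    positive because the graph is connected, so $S$ is not well-linked.

    (b) Name the sets $S \cap X$ and $S \setminus X$ as $S_1,S_2$, in an order
    for which $\delta(S_2) \geq \delta(S)$. Suppose $p$ arcs join $S_1$ to
    $S_2$, and $q$ arcs join $S_1$ to nodes outside $S$. Then
    $p-q = \delta(S_2)-\delta(S) \geq 0$. Moving $S_1$ across the cut between
    $X$ and its complement turns $X$ into $X \cup S$ or $X \setminus S$. This
    removes at least $p$ arcs from the cut, and adds at most $q$.

    (c) If $Y$ is not itself well-linked, divide it into two parts with
    smaller $\delta$, and apply induction on $\delta(Y)$.
\end{proof}

\begin{construction} \label{c-greedy}
    Let $G$ be a connected graph as in Lemma~\ref{l-exists}, and put
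    $m = 2^c+c+1$. Call a set $S$ of nodes \emph{reducible} if it is
    well-linked, $\delta(S) \leq c$ and $2 \leq |S| \leq 3m$. Starting from
    $G$, and for as long as the current graph has a reducible set, contract
    one such set to a single node. The arcs inside the set are deleted, and
    all other arcs are kept.
\end{construction}

Each node of the current graph stands for a \emph{cluster} of nodes of $G$.
Clusters are connected in $G$ by Lemma~\ref{l-linked}(a). The value of
$\delta$ on a set of current nodes equals its value in $G$ on the union of
their clusters. In particular, all degrees remain at most $c$.

\begin{lemma} \label{l-small}
    Construction~\ref{c-greedy} ends with a graph $H$ with fewer than $m$
    nodes.
\end{lemma}

\begin{proof}
    Suppose not, and mark one node of $G$ in each final cluster. In the
    carving of Lemma~\ref{l-exists}, take a minimal piece $X$ with at least
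    $m$ marks. By minimality it has fewer than $2m$ marks. Say that $X$
    \emph{splits} a set if it contains some but not all of that set. Since
    clusters are connected and $\delta(X) \leq c$, at most $c$ final clusters
    are split by $X$.

    Now replay the contractions. Whenever $X$ splits the set $S$ that is about
    to be contracted, use Lemma~\ref{l-linked}(b) to replace $X$ by
    $X \cup S$ or $X \setminus S$ without increasing $\delta(X)$. This carries
    $X$ to a set $Y$ of nodes of $H$ with $\delta(Y) \leq c$. Each $S$ lies
    within one final cluster, so a final cluster that was not split at the
    start never changes sides. It belongs to $Y$ precisely when its mark
    belonged to the original $X$. Hence
    \[ 2^c < m-c \leq |Y| \leq 2m+c \leq 3m. \]
    The partition of $Y$ from Lemma~\ref{l-linked}(c) must therefore have a
    part with at least two nodes. This part is reducible in $H$, a
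    contradiction.
\end{proof}

\begin{theorem} \label{t-carving}
    Fix $k$ and $D$. Given an $n$-node graph with treewidth at most $k$ and
    degrees at most $D$, we can find a carving of bounded width in time
    $O(n)$.
\end{theorem}

\begin{proof}
    Carvings of different components can be joined without increasing the
    width, so assume that the graph is connected. Run
    Construction~\ref{c-greedy}, and then merge all nodes of $H$. By
    Lemma~\ref{l-small}, every step (including this last one) merges at most
    $3m$ clusters, each with $\delta \leq c$. Carrying out each step as a
    series of two-way merges gives a carving of width at most $3mc$.

    To find the reducible sets, keep a queue that initially holds every node.
    Repeatedly remove a node $v$ from the queue. If $v$ still exists and lies
    in a reducible set, contract that set and add the new node to the queue.
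    This takes constant time: reducible sets are connected, and only boundedly
    many connected sets of at most $3m$ nodes contain $v$. Fewer than $2n$
    nodes ever exist, so the queue empties in time $O(n)$.

    No reducible set $S$ can remain at this point. Indeed, let $v$ be the last
    node of $S$ to leave the queue. All of $S$ existed at that moment, and $S$
    was already reducible, since contractions elsewhere do not change $\delta$
    on subsets of $S$. So $v$ would have been contracted.
\end{proof}

\section{Triangulations} \label{s-tri}

We now prove the metatheorem. Throughout this section $\tri$ is a
$d$-dimensional triangulation with $n$ simplices, equipped with a carving of
$\dual(\tri)$ of bounded width. The pieces are therefore sets of simplices.

\subsection{Faces and pieces}

For each face of $\tri$, choose one simplex containing it as its \emph{home};
a simplex is necessarily its own home. For a piece $U$, let $F_U$ be the set
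of faces whose home is in $U$. Let $\partial U$ be the set of faces that are
contained both in a simplex of $U$ and in a simplex outside $U$.

\begin{lemma} \label{l-interface}
    The sets $\partial U$ have bounded size, and can all be listed in total
    time $O(n)$.
\end{lemma}

\begin{proof}
    By \eqref{e-link}, $\partial U$ consists of the faces contained in those
    facets whose gluings leave $U$. Hence
    $|\partial U| \leq 2^d\,\delta(U)$. We can list these gluings from the
    leaves upwards, since an arc leaves $U_1 \sqcup U_2$ precisely when it
    leaves exactly one of $U_1$ and $U_2$.
\end{proof}

\subsection{Summarising a formula}

We first make the usual reduction to set variables. Each set variable has a
\emph{range}, from which its elements are drawn. This is the set of $i$-faces
for some $i$, except that the auxiliary variables $Z$ in this paragraph range
over all faces. If $\rho$ is one of the relations $=$ or $\leq_\pi$ on faces,
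write $\rho Y = \{x : x \mathrel{\rho} y \text{ for some } y \in Y\}$. We need
just one kind of \emph{atom},
\[ X \cap \rho Y \neq \emptyset, \]
which says ``$X$ meets $Y$'' when $\rho$ is equality. Indeed, $X \subseteq Y$
says that every $Z$ meeting $X$ also meets $Y$, and $X=Y$ is a pair of
inclusions. A set $X$ is a singleton when it meets itself and is included in
every $Z$ that it meets. So we can replace each face variable by a set
variable quantified over singletons, whereupon $x=y$, $x \in Y$ and
$x \leq_\pi y$ all become atoms. We may thus assume, without changing its
solutions, that $\phi$ is built from atoms using $\neg$, $\wedge$ and
$\exists$.

An \emph{assignment on a piece $U$} gives each free variable a subset of $F_U$
within its range. At the root this is an assignment in the ordinary sense, and
at a leaf there are only boundedly many assignments. If $U = U_1 \sqcup U_2$
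then $F_U = F_{U_1} \sqcup F_{U_2}$. So, taking unions variable by variable,
the assignments $a_1 \cup a_2$ on $U$ correspond bijectively to the pairs of
assignments $a_1$ on $U_1$ and $a_2$ on $U_2$.

\begin{defn}
    A \emph{summary} of $\phi$ consists of:
    \begin{itemize}
        \item for each piece $U$, a set $Q_U$ of \emph{states} and a map
        $\sigma_U$ from the assignments on $U$ to $Q_U$;
        \item for each piece $U = U_1 \sqcup U_2$, an operation
        $* \colon Q_{U_1} \times Q_{U_2} \to Q_U$ with
        \begin{equation} \label{e-join}
            \sigma_U(a_1 \cup a_2) = \sigma_{U_1}(a_1) * \sigma_{U_2}(a_2);
        \end{equation}
        \item a set of \emph{accepting} states at the root, such that an
        assignment on the root is a solution precisely when its state is
        accepting.
    \end{itemize}
    To \emph{compute} a summary is to list the states, the accepting states,
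    the tables of the operations $*$, and the maps $\sigma_U$ at the leaves
    only.
\end{defn}

\begin{lemma} \label{l-summary}
    For any fixed formula $\phi$, we can compute in time $O(n)$ a summary
    whose sets $Q_U$ have bounded size.
\end{lemma}

\begin{proof}
    We use induction on $\phi$.

    \emph{Atoms.} For $X \cap \rho Y \neq \emptyset$, a state at $U$ consists
    of two subsets of $\partial U$ and a truth value. Writing $[\,\cdot\,]$
    for the truth value of a statement, put
    \[ \sigma_U(X,Y) = \bigl(X \cap \partial U,\ \rho Y \cap \partial U,\
       [X \cap \rho Y \neq \emptyset]\bigr), \]
    and accept when the last entry is true. Define
    $(P_1,P'_1,b_1) * (P_2,P'_2,b_2)$ to be
    \[ \bigl((P_1 \cup P_2) \cap \partial U,\
       (P'_1 \cup P'_2) \cap \partial U,\
       b_1 \vee b_2 \vee [P_1 \cap P'_2 \neq \emptyset]
       \vee [P_2 \cap P'_1 \neq \emptyset]\bigr). \]
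    To check \eqref{e-join}, let $(X_j,Y_j)$ be an assignment on $U_j$ for
    $j=1,2$, and note that $\rho(Y_1 \cup Y_2) = \rho Y_1 \cup \rho Y_2$.
    Every face in $X_j \cup \rho Y_j$ is contained in a simplex of $U_j$. If
    such a face lies in $\partial U$ then it therefore lies in $\partial U_j$,
    which verifies the first two entries. For the same reason, any face in
    $X_1 \cap \rho Y_2$ or $X_2 \cap \rho Y_1$ lies in both $\partial U_1$ and
    $\partial U_2$, which verifies the third.

    \emph{Negation.} Exchange the accepting and non-accepting states.

    \emph{Conjunction.} Use pairs of states, one from the summary of each
    conjunct. Apply $\sigma_U$ and $*$ in each coordinate, and accept when
    both coordinates accept.

    \emph{Quantification.} Consider $\exists Z\,\psi$, where we may assume
    that $Z$ is free in $\psi$. Given a summary of $\psi$, take the subsets of
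    $Q_U$ as the new states, and put
    \begin{align*}
        \sigma'_U(a) &= \{\sigma_U(a,Z) :
            Z \subseteq F_U \text{ within its range}\}, \\
        P_1 *' P_2 &= \{q_1 * q_2 : q_1 \in P_1,\ q_2 \in P_2\}.
    \end{align*}
    Equation~\eqref{e-join} holds because $Z \cap F_{U_1}$ and
    $Z \cap F_{U_2}$ can be chosen independently. Accept those subsets that
    contain an accepting state for $\psi$.

    The state sets have bounded size and each piece takes constant time to
    process. This follows from Lemma~\ref{l-interface} for atoms, and by
    induction in the other cases.
\end{proof}

\subsection{The metatheorem}

\begin{theorem}[Burton and Downey \cite{bd}] \label{t-main}
    Fix a dimension $d$, and let $K$ be a class of $d$-dimensional
    triangulations for which the treewidth of the dual graph is bounded. Then
    each MSO decision problem, each restricted MSO extremum problem and each
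    additive or multiplicative MSO evaluation problem can be solved for
    $\tri \in K$ in time $O(|\tri|)$. For the last two kinds of problem,
    arithmetic is charged under the uniform cost measure.
\end{theorem}

\begin{proof}
    Find a carving of $\dual(\tri)$ using Theorem~\ref{t-carving} with
    $D=d+1$, and compute a summary of the formula $\phi(A_1,\ldots,A_t)$ using
    Lemma~\ref{l-summary}.

    Suppose each face $f$ has weights $u_1(f),\ldots,u_t(f)$ in a commutative
    semiring. Give an assignment $a = (A_1,\ldots,A_t)$ the weight
    $u(a) = \prod_i \prod_{f \in A_i} u_i(f)$. For each state $q \in Q_U$, let
    $z_U(q)$ be the sum of $u(a)$ over all assignments $a$ on $U$ with
    $\sigma_U(a)=q$. At a leaf we compute these sums directly. If
    $U = U_1 \sqcup U_2$ then $u(a_1 \cup a_2) = u(a_1)\,u(a_2)$, and so
    \eqref{e-join} gives
    \[ z_U(q) = \sum_{q_1 * q_2 = q} z_{U_1}(q_1)\, z_{U_2}(q_2). \]
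    Work upwards, and add the values of the accepting states at the root. This
    yields the sum of $u(a)$ over all solutions, using $O(|\tri|)$ semiring
    operations. It remains to choose the semiring.
    \begin{itemize}
        \item For a decision problem, use $(\{0,1\},\vee,\wedge)$. The only
        assignment is the empty one, so the result is $1$ precisely when
        $\tri \models \phi$.
        \item For an extremum problem with $g = g_0 + \sum_i g_i x_i$, use
        $(\mathbb{Q} \cup \{\infty\},\min,+)$ with $u_i(f) = g_i$, and add
        $g_0$ to the result. The value $\infty$ means that there is no
        solution.
        \item For a multiplicative evaluation problem, use $R$ with
        $u_i = w_i$.
        \item For an additive evaluation problem, use
        $u_i(f) = 1 + \varepsilon w_i(f)$ in
        $R[\varepsilon]/(\varepsilon^2)$. These weights generate a commutative
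        subring, even if $R$ is not commutative. Since
        $u(a) = 1 + \varepsilon \sum_i \sum_{f \in A_i} w_i(f)$, the answer is
        the coefficient of $\varepsilon$ in the result. \qedhere
    \end{itemize}
\end{proof}

\section{Applications}

The applications in \cite[Section~5]{bd}, to taut angle structures, optimal
Morse matchings in any fixed dimension and the Turaev--Viro invariants, each
consist of writing down an MSO formula and invoking Theorem~\ref{t-main}. They
therefore no longer depend on any metatheorem for graphs, or on any algorithm
for treewidth.

As in \cite{bd}, these are statements about linear time only, and the hidden
constants are large. Each quantifier exponentiates the number of states, and
our bound on the width of the greedy carving is exponential in $(k+1)(d+1)$,
where $k$ bounds the treewidth. If a tree decomposition is already at hand
then Lemma~\ref{l-exists} avoids the second of these costs.

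\end{document}
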